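\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HR}{\mathcal H}
\newcommand{\BR}{\mathcal B}
\newcommand{\NR}{\mathcal N}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Quasilinear Schr\"odinger equations: uniqueness of the positive normalized solution and infinitely many solutions for every mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
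We study the equation
$$-\Delta u-u\Delta u^2+\la u=|u|^{p-2}u\quad\text{in }\RN,\qquad \int_\RN u^2=a,$$
for all $N\ge2$ and $4+\frac4N\le p<2\cdot2^*$. In the mass-supercritical case there are infinitely many radial solutions for every $a>0$. If $N\le4$, every number $k$ of nodes occurs. If $N\ge5$, the largest mass of a solution with $k$ nodes is comparable to $(k+1)^\kappa$, with an explicit $\kappa>N$. We also prove that the positive solution is unique and find the exact range of masses for which it exists. For $N\ge5$, beyond that range, there is a radial ground state for every mass and an unrestricted ground state for an unbounded set of masses. In the mass-critical case we classify the positive solutions and obtain at least $ca^{1/N}$ radial solutions for large $a$.
\end{abstract}

\section{Introduction}

This paper concerns the modified nonlinear Schr\"odinger equation
\begin{equation}\label{eq}
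-\Delta u-u\Delta u^2+\la u=|u|^{p-2}u\quad\text{in }\RN .
\end{equation}
Its real solutions give standing waves $e^{i\la t}u(x)$ of
$$i\partial_t\phi+\Delta\phi+\phi\Delta|\phi|^2+|\phi|^{p-2}\phi=0,$$
a model for superfluid films and plasma waves \cite{Ku,PG}. Since the flow conserves mass, one looks for \emph{normalized solutions}:
\begin{equation}\label{mass}
u\text{ solves \eqref{eq} for some }\la\in\R,\qquad \int_\RN u^2=a .
\end{equation}
We write
$$M(u)=\int_\RN u^2,\quad T(u)=\int_\RN|\nabla u|^2,\quad V(u)=\int_\RN u^2|\nabla u|^2,\quad P(u)=\int_\RN|u|^p .$$
The energy is $I=\frac12T+V-\frac1pP$, defined on $\HR=\{u\in H^1(\RN):V(u)<\infty\}$. A \emph{solution} is a nonzero real $u\in\HR$ satisfying \eqref{eq} in the sense of distributions. Following Li and Zou \cite{LZ}, a \emph{ground state} is a solution of \eqref{mass} with least energy among all solutions of \eqref{mass}. The mass-critical exponent is $p_*=4+\frac4N$. The Sobolev-critical exponent is $2\cdot2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=2$.

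For the semilinear equation, mass-supercritical normalized solutions were found by Jeanjean \cite{J}, and infinitely many by Bartsch and de Valeriola \cite{BdV}. For \eqref{mass} with $p\le p_*$ we refer to \cite{CJS,JLW,YY}. The case $p>p_*$ was first treated by Li and Zou \cite{LZ}. They obtained a positive ground state for $N\le3$ and infinitely many solutions for $N=2,3$, assuming $p<2^*$ when $N=3$. The restrictions on $N$ and $p$ serve to keep the multiplier $\la$ positive.

Three later works are closest to ours. Gao and Zhang \cite{GZ} extended the multiplicity theorem to $N=3,4$ and $p_*<p<2\cdot2^*$; see \cite{GZ2} for more general nonlinearities in $\R^3$. Genoud and Rota Nodari \cite{GR} proved that \eqref{eq} has a unique positive solution $u_\la$ for each $\la>0$. For $p\ge p_*$ they showed that $M(u_\la)$ decreases near $\la=0$, and they left its global behavior open. When $N\ge5$ there is also a positive solution $u_0\in\HR$ with $\la=0$. We set
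$$a_0=M(u_0)\quad\text{if }N\ge5,\qquad a_0=\infty\quad\text{if }N\le4 .$$
For $p_*<p<2\cdot2^*$, Jeanjean, Zhang and Zhong \cite{JZZ} proved that a solution minimizing $I$ on the Pohozaev set of mass $a$ exists exactly when $a\le a_0$. They asked whether least energy solutions, that is, ground states in the present sense, exist when $a>a_0$. As far as we know, for $N\ge5$ it was not known whether \eqref{mass} is solvable at all for every $a$.

We begin with the positive solutions.

\begin{theorem}\label{thm1}
Let $N\ge2$ and $p_*<p<2\cdot2^*$. Problem \eqref{mass} has a positive solution if and only if $a\le a_0$. This solution is unique up to translations, and up to sign and translations it is the only ground state. Its multiplier is a continuous, strictly decreasing function of $a$.
\end{theorem}

The \emph{nodes} of a radial solution are its zeros in $0<r<\infty$. Below, $c$ and $C$ are positive constants depending only on $N$ and $p$, and $X\asymp Y$ means $cY\le X\le CY$. Put
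\begin{equation}\label{exp}
\sigma=\frac{N(p-4)-4}{2(p-2)},\qquad
\kappa=\frac{(N-1)\big(N(p-2)-4\big)}{(N-2)p-2N}\quad(N\ge5).
\end{equation}
For $p_*\le p<2\cdot2^*$ we have $0\le\sigma<1$ and $\kappa>N$, and $\sigma=0$ only for $p=p_*$.

\begin{theorem}\label{thm2}
Let $N\ge2$ and $p_*<p<2\cdot2^*$. For every $a>0$, problem \eqref{mass} has a sequence of radial solutions whose energies tend to $+\infty$. More precisely, let $k\ge0$ be an integer.
\begin{itemize}
\item[(1)] If $N\le4$, there is a radial solution with exactly $k$ nodes for every $a>0$.
\item[(2)] If $N\ge5$, there is a radial solution with exactly $k$ nodes when $a\le c(k+1)^\kappa$, and there is none when $a>C(k+1)^\kappa$.
\item[(3)] If $(k+1)^N\ge Ca$, every radial solution of \eqref{mass} with $k$ nodes satisfies
$$\la\asymp\big((k+1)^N/a\big)^{1/\sigma},\qquad I(u)\asymp a\la .$$
\end{itemize}
\end{theorem}

\begin{remark}
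Existence in Theorem \ref{thm1} is due to \cite{LZ,JZZ}. The new points are uniqueness, monotonicity, and the absence of positive solutions of any energy for $a>a_0$. In Theorem \ref{thm2}, multiplicity is new for $N\ge5$, and the information on nodes is new in every dimension. The hypotheses $N\ge2$ and $p<2\cdot2^*$ are needed. For $N=1$ the first integral shows that solutions have no zeros, and for $p\ge2\cdot2^*$ there are no bounded solutions (Remark \ref{super}).
\end{remark}

The next result addresses the question of \cite{JZZ}.

\begin{theorem}\label{thm3}
Let $N\ge5$ and $p_*<p<2\cdot2^*$.
\begin{itemize}
\item[(1)] For every $a>0$, some radial solution of \eqref{mass} has least energy among the radial solutions of \eqref{mass}. For large $a$ its energy is $\asymp a^{N/\kappa}$ and its number of nodes is $\asymp a^{1/\kappa}$.
\item[(2)] There is an unbounded set of masses $a>a_0$ for which \eqref{mass} has a ground state, with no symmetry imposed on the competitors. These ground states change sign.
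\end{itemize}
\end{theorem}

\begin{remark}
Thus ground states can exist when the minimizers of \cite{JZZ} do not. This is a partial answer: we do not prove that an unrestricted ground state exists for \emph{every} $a>a_0$. We also do not prove uniqueness of the solution with $k\ge1$ nodes.
\end{remark}

We come to $p=p_*$. Let $a_*>0$ be the largest constant such that
\begin{equation}\label{GN}
\int_\RN|w|^{p_*}\le p_*\Big(\frac{M(w)}{a_*}\Big)^{2/N}V(w)\qquad\text{for all }w\in\HR .
\end{equation}
This is the threshold used in \cite{LZ}.

\begin{theorem}\label{thm4}
Let $N\ge2$ and $p=p_*$.
\begin{itemize}
\item[(1)] Problem \eqref{mass} has a positive solution if and only if $a_*<a\le a_0$. The other conclusions of Theorem \ref{thm1} hold in this range.
\item[(2)] If $N\le4$, a radial solution with exactly $k$ nodes exists when $a\ge C(k+1)^N$, and none exists when $a<c(k+1)^N$.
\item[(3)] If $N\ge5$, such a solution exists when $C(k+1)^N\le a\le c(k+1)^\kappa$. None exists when $a<c(k+1)^N$ or $a>C(k+1)^\kappa$.
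\end{itemize}
In particular, for large $a$ the number of values of $k$ that occur is $\asymp a^{1/N}$.
\end{theorem}

\begin{remark}
For $N\ge4$, the ground state in \cite{LZ} was obtained for $a_*<a<\big(\frac{N-2}{N-2-4/N}\big)^{N/2}a_*$, and multiplicity at $p=p_*$ was left open there.
\end{remark}

Our method is shooting in the two parameters $u(0)$ and $\la$, combined with mass estimates that are sharp in $k$. Several ingredients have earlier sources. The change of variables is from \cite{LWW,CJ}. The one-parameter shooting scheme is that of McLeod, Troy and Weissler \cite{MTW}. Following the mass along a continuum of solutions is the idea of \cite{BZZ,JZZ0}, used for positive quasilinear solutions in \cite{DSZZ}. The function $J$ in Section \ref{s4} is a generalized Pohozaev function of the type in \cite{SW}. Uniform decay of positive solutions at $\la=0$ is studied in \cite{LTW}. The comparison of action and energy in Section \ref{s5} is in the spirit of \cite{DST,HS,JZZ}.

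Section \ref{s2} fixes the setting. Section \ref{s3} constructs nodal solutions. Section \ref{s4} studies the limit $\la\to0^+$ and proves Theorem \ref{thm2}. Section \ref{s5} proves Theorems \ref{thm1} and \ref{thm3}, and Section \ref{s6} proves Theorem \ref{thm4}. Two standard facts are proved in the Appendix.

From now on $N\ge2$ and $p_*\le p<2\cdot2^*$. We write $K=k+1$ and $\mathrm d\mu=r^{N-1}\mathrm dr$. Further dependence of constants is indicated where it matters.

\section{Preliminary}\label{s2}

\subsection{Dual setting}

For $0<\e\le1$ and $\om\in\R$ consider
\begin{equation}\label{eqe}
-\e\Delta u-u\Delta u^2+\om u=|u|^{p-2}u .
\end{equation}
This is \eqref{eq} when $(\e,\om)=(1,\la)$. Put
$$g(u)=\sqrt{\e+2u^2},\qquad v=G(u)=\int_0^ug(t)\rd t .$$
The letters $u$ and $v$ are always related in this way. Equation \eqref{eqe} becomes
\begin{equation}\label{dual}
-\Delta v=f(v),\qquad f(v)=\frac{(|u|^{p-2}-\om)u}{g(u)},\qquad F(v):=\int_0^vf=\frac{|u|^p}p-\frac\om2u^2 .
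\end{equation}
By Lemma \ref{A1}, solutions $u$ of \eqref{eq} correspond to nonzero solutions $v\in H^1(\RN)$ of \eqref{dual}. They are bounded, of class $C^2$, and tend to $0$ at infinity. We write $f_0$ for $f$ with $(\e,\om)=(1,0)$.

Let $h=v/(ug(u))$. For $0\le t\le u$ we have $\frac tug(u)\le g(t)\le\min\{g(u),1+\sqrt2t\}$. Hence
\begin{equation}\label{h}
\tfrac12\le h\le\min\Big\{1,\ \tfrac12+\tfrac1{|u|}\Big\},\qquad vf(v)=h\,(|u|^p-\om u^2).
\end{equation}
If $\e=1$, then also $|u|\le|v|$ and $1-h\le1-1/g\le u^2$. Define
$$D=NF(v)-\tfrac{N-2}2vf(v)=\Big(\tfrac Np-\tfrac{N-2}2h\Big)|u|^p-\om\Big(\tfrac N2-\tfrac{N-2}2h\Big)u^2 .$$
Since $\frac Np>\frac{N-2}4$, \eqref{h} gives
\begin{equation}\label{D}
D\ge c|u|^p-Cu^2\qquad(0<\e\le1,\ 0\le\om\le1).
\end{equation}

We call $(\e,\om)\in(0,1]\times[0,1]$ \emph{reduced} if $\max\{\e,\om\}=1$. For $0\le\la\le1$ the pair $(1,\la)$ is reduced. For $\la\ge1$, the substitution
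\begin{equation}\label{scale}
u(x)=\la^{\frac1{p-2}}\tilde u\big(\la^{\frac{p-4}{2(p-2)}}x\big),\qquad M(u)=\la^{-\sigma}M(\tilde u),\qquad P(u)=\la^{1-\sigma}P(\tilde u),
\end{equation}
turns \eqref{eq} into \eqref{eqe} with the reduced pair $(\la^{-2/(p-2)},1)$.

Let $\gamma=N(p-2)/2\ge N+2$. Testing \eqref{eq} with $u$, and using the Pohozaev identity for \eqref{dual} (see \cite{BL}), we find that every solution satisfies
\begin{equation}\label{NP}
T+4V+\la M=P,\qquad Q(u):=T+(N+2)V-\frac\gamma pP=0 .
\end{equation}
Consequently
\begin{equation}\label{I}
I(u)=\Big(\frac12-\frac1\gamma\Big)T+\Big(1-\frac{N+2}\gamma\Big)V>0,\qquad\text{and}\quad I(u)\asymp T+V\asymp P\ \text{ if }p>p_* .
\end{equation}

\subsection{The multiplier and the positive solutions}

\begin{lemma}\label{sign}
(1) Every solution of \eqref{eq} has $\la\ge0$.

(2) If $N\le4$, no $C^2$ solution $v\in L^2(\RN)$ of $-\Delta v=f_0(v)$ is positive outside a ball.
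\end{lemma}

\begin{proof}
(1) We have $-\Delta v+Wv=-\la v$, where $W=-f(v)/v-\la=O(u^2)$ belongs to $L^1\cap L^\infty$. By the theorem of Koch and Tataru \cite{KT}, $-\Delta+W$ has no positive eigenvalue when $W\in L^{(N+1)/2}(\RN)$.

(2) Suppose there is such a $v$. For large $r$ its spherical mean $\bar v\in L^2(\mathrm d\mu)$ is positive and $r^{N-1}\bar v'$ is decreasing. As $\bar v$ cannot be eventually nondecreasing, $r^{N-1}\bar v'\le-\eta<0$ for large $r$. Then $\bar v(r)\ge\eta\int_r^\infty s^{1-N}\rd s$, which is incompatible with $\bar v\in L^2(\mathrm d\mu)$ for $N\le4$.
\end{proof}

\begin{remark}\label{super}
Part (1) and \eqref{NP} hold for bounded solutions with any $p>4$. From \eqref{NP},
$$\gamma\la M=\tfrac12\big(2N-(N-2)p\big)T+\big(4N-(N-2)p\big)V .$$
The right side is negative for $p\ge2\cdot2^*$, so there are no bounded solutions in that range.
\end{remark}

Let $I_\la=I+\frac\la2M$. Then $I_\la(u)=\int_\RN\frac12|\nabla v|^2-F(v)$. The following results are used only for the positive solutions and the ground states. The first applies because, for $\la>0$, $f$ satisfies the Berestycki--Lions conditions.

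\begin{thmA}[\cite{BL,BGK,JT}]
For $\la>0$, equation \eqref{dual} with $(\e,\om)=(1,\la)$ has a positive radial solution in $H^1(\RN)$ at which the functional $\int_\RN\frac12|\nabla v|^2-F(v)$ equals its mountain pass level. That level is the infimum, over continuous paths in $H^1(\RN)$ from $0$ to a point where the functional is negative, of the maximum along the path.
\end{thmA}

\begin{thmB}[{\cite[Theorems 1.2 and 1.3]{GR}}]
For $\la>0$, the positive solution $u_\la$ of \eqref{eq} is unique up to translations. For $N\ge3$, $2^*<p<2\cdot2^*$ and $\la=0$, there is exactly one positive radially decreasing solution $u_0\in\dot H^1\cap L^p$ of the equation. It belongs to $L^2$ if $N\ge5$.
\end{thmB}

We take $u_\la$ radial. Note that $p_*>2^*$ when $N\ge5$.

\section{Radial solutions with a prescribed number of nodes}\label{s3}

Consider the initial value problem
\begin{equation}\label{ivp}
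v''+\frac{N-1}rv'+f(v)=0,\qquad v(0)=\alpha>0,\quad v'(0)=0,
\end{equation}
with $\om\ge0$, and put
$$E=\tfrac12v'^2+F(v),\qquad H=r^NE+\tfrac{N-2}2r^{N-1}vv' .$$
Direct computation gives
\begin{equation}\label{EH}
E'=-\frac{N-1}rv'^2,\qquad (r^NE)'=r^{N-1}\Big(NF-\frac{N-2}2v'^2\Big),\qquad H'=r^{N-1}D .
\end{equation}
The solution is global, depends continuously on the data in $C^1_{loc}$, and has only simple zeros. The function $E$ is strictly decreasing unless $v$ is constant.

We call $v$ a \emph{bound state} if $v\in H^1(\RN)$. Up to sign, these are the radial solutions. For a bound state, $E$ is monotone and $\mu$-integrable, so $E>0$ and $r^NE\to0$. The derivative of $r^{N-1}vv'$ is integrable, and so is $r^{N-1}vv'$ itself. Hence $H(\infty)=0$.

\subsection{Estimates in terms of the number of nodes}

In the next three lemmas $(\e,\om)$ is reduced, and the constants do not depend on it. Let
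$$q(t)=\frac{t^{p/2-1}}{\max\{1,t\}}=\min\{t^{(p-2)/2},\,t^{(p-4)/2}\}.$$

\begin{lemma}\label{hump}
Suppose that $v'(s)=0$ and $E(s)>0$, and let $A=|u(s)|$. Then $|u|\le A$ on $[s,\infty)$, and $|u|\ge A/2$ on $[s,s+\ell]$, where $\ell=1/(\sqrt2\,q(A))$.
\end{lemma}

\begin{proof}
We may assume $\beta:=v(s)>0$. For $r\ge s$ we have $F(v)\le F(\beta)$. Since $F(\beta)>0$, this gives $|v|\le\beta$.

For $0\le v\le\beta$ we have $f(v)\le B:=A^{p-1}/g(A)$. So, as long as $v\ge0$, equation \eqref{ivp} gives $-v'(r)\le B(r-s)$. Thus $v\ge\beta/2$ for $(r-s)^2\le\beta/B$. By concavity of $G^{-1}$ on $[0,\infty)$, we get $u\ge A/2$ there.

Finally, $g(A)\ge\max\{1,A\}$. This is clear if $\e=1$, and if $\om=1$ then $F(\beta)>0$ forces $A>1$. Therefore $\beta/B\ge\frac12g(A)^2A^{2-p}\ge\ell^2$.
\end{proof}

\begin{lemma}\label{inner}
Let $v$ solve \eqref{ivp} and have at most $k$ zeros.
\begin{itemize}
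\item[(1)] For each $e\in(0,1]$ there is $C_e\ge1$ such that $E(r)<e$ for $r\ge C_eK$.
\item[(2)] If $R\ge1$ and $E(R)\le1$, then $|H(R)|\le CR^N$ and $\int_0^R|u|^p\rd\mu\le CR^N$.
\item[(3)] $u(0)\le C(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Where $E\ge e$, \eqref{h} gives
$$v'^2+vf(v)=(1-h)v'^2+h\Big(2E+\big(1-\tfrac2p\big)|u|^p\Big)\ge E+\tfrac14|u|^p,$$
while $v^2+v'^2\le2E+2u^2+2u^4\le2E+4+4|u|^p$. Hence $v'^2+vf(v)\ge c_e(v^2+v'^2)$ with $c_e>0$. Let $\tau$ be the polar angle of $(v,-v')$. Then
$$\tau'=\frac{v'^2+vf(v)+\frac{N-1}rvv'}{v^2+v'^2}\ge c_e-\frac{N-1}{2r}\ge\frac{c_e}2\qquad\text{for }r\ge\frac{N-1}{c_e},$$
as long as $E\ge e$. Since $v$ vanishes whenever $\tau\in\frac\pi2+\pi\mathbb Z$, the inequality $E(r)\ge e$ implies $r\le(N-1+2\pi K)/c_e$.

(2) The bound $E(R)\le1$ implies $|v(R)|+|v'(R)|\le C$, and this bounds $H(R)$. By \eqref{D}, $D\ge c|u|^p-C$. Now integrate $H'=r^{N-1}D$ over $(0,R)$.

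(3) Let $A=u(0)$ be large. Lemma \ref{hump}, with $s=0$, and parts (1) and (2) give
$$cA^{p-N(p-4)/2}\le\int_0^1|u|^p\rd\mu\le CK^N .$$
The exponent is positive because $p<2\cdot2^*$.
\end{proof}

\begin{lemma}\label{count}
A bound state has finitely many zeros. If it has exactly $k$, then:
\begin{itemize}
\item[(1)] $P\le CM$ and $K^N\le CM$. If $p>2^*$, also $K^N\le CP$.
\item[(2)] If $\om\ge\om_0>0$, then $M\le C(\om_0)K^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\int_0^\infty D\rd\mu=H(\infty)=0$, inequality \eqref{D} gives $P\le CM$.

Each component of $\{v\ne0\}$ contains a maximum point of $|v|$, and $E>0$ there. By Lemma \ref{hump}, the integral of $q(|u|)\rd r$ over the component is at least $c$. Suppose that $1<m'<N<m$, and that $X$ bounds both $\int q(|u|)^m\rd\mu$ and $\int q(|u|)^{m'}\rd\mu$. H\"older's inequality on $(0,\rho)$ and on $(\rho,\infty)$, with $\rho=X^{1/N}$, gives
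$$\int_0^\infty q(|u|)\rd r\le CX^{1/m}\rho^{1-N/m}+CX^{1/m'}\rho^{1-N/m'}\le CX^{1/N}.$$
So the number of zeros is finite, and $K^N\le CX$. Take $m=\frac{2p}{p-4}>N$, for which $q(|u|)^m\le|u|^p$. Take $m'$ with $\max\{1,\frac4{p-2}\}<m'<2$, for which $q(|u|)^{m'}\le u^2+|u|^p$. Then $X=CM$ is admissible. If $p>2^*$, we may instead take $m'=\frac{2p}{p-2}<N$ and $X=CP$. This proves (1).

We prove (2), with constants depending on $\om_0$. Fix $1<t_1<t_2<(p/2)^{1/(p-2)}$ and put $\zeta_i=t_i\om^{1/(p-2)}$. Then
$$F(v)\le-cu^2\quad\text{for }|u|\le\zeta_2,\qquad |f(v)|\ge c\quad\text{for }|u|\ge\zeta_2 .$$
Let $R=C_eK$, with $e\in(0,1]$ to be chosen. On $[R,\infty)$ we have $E<e$, and $|u|+|v'|\le C$ with $C$ independent of $e$. With $F_\pm=\max\{\pm F,0\}$, define the finite quantities
$$Y=\int_R^\infty F_-(v)\rd\mu,\qquad Z=\mu\{r>R:|u(r)|\ge\zeta_2\}.$$
Let $\chi(v)$ be the odd continuous function equal to $0$ for $0\le u\le\zeta_1$, equal to $1$ for $u\ge\zeta_2$, and affine in $v$ in between. Then $0\le\chi'\le C$ and $f\chi\ge0$. Multiplying \eqref{ivp} by $\chi(v)$ and integrating gives
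$$cZ\le\int_R^\infty f(v)\chi(v)\rd\mu=\int_R^\infty\chi'(v)v'^2\rd\mu+R^{N-1}\chi(v(R))v'(R)\le C(Y+R^N),$$
because $F_-\ge c$ wherever $\chi'\ne0$. On the other hand, the second identity in \eqref{EH} gives $N\int_R^\infty F\rd\mu\ge-R^NE(R)$. Since $F_+\le e$, and $F_+=0$ for $|u|\le\zeta_2$, we obtain
$$Y\le R^N+eZ .$$
Fixing $e$ small, we conclude that $Y+Z\le CR^N$. Hence $\int_R^\infty u^2\rd\mu\le C(Y+Z)\le CR^N$. The integral over $(0,R)$ is at most $CR^N$ by Lemma \ref{inner}(2).
\end{proof}

By \eqref{scale} and the inequality $\la M\le P$ from \eqref{NP}, every radial solution of \eqref{eq} with $k$ nodes therefore satisfies
\begin{gather}
M\ge cK^N\qquad\text{if }0\le\la\le1,\label{low}\\
M\asymp K^N\la^{-\sigma},\quad P\asymp\la M\qquad\text{if }\la\ge1.\label{high}
\end{gather}

\subsection{Shooting with a mass constraint}

We return to $(\e,\om)=(1,\la)$. Let $\BR_k$ be the set of $(\alpha,\la)\in(0,\infty)\times[0,\infty)$ for which the solution of \eqref{ivp} is a bound state with exactly $k$ zeros. We regard $M$ as a function on $\BR_k$.

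\begin{lemma}\label{compact}
If $0<\la_1<\la_2$, then $\BR_k\cap\{\la_1\le\la\le\la_2\}$ is compact and $M$ is continuous on it.
\end{lemma}

\begin{proof}
By Lemmas \ref{hump}--\ref{count} and \eqref{scale}, the quantities $\|u\|_\infty=u(0)$, $M$ and $P$ are bounded on this set. So is $\|v\|_{H^1}$, since $\|\nabla v\|_2^2=T+2V\le P$. The radial inequality $|v(r)|\le Cr^{(1-N)/2}\|v\|_{H^1}$ gives a common $r_0$ such that $|u|^{p-2}\le\la/2$ on $[r_0,\infty)$. There $f(v)/v\le-\eta^2$ for a common $\eta>0$. By the maximum principle,
\begin{equation}\label{decay}
|v(r)|\le|v(s)|e^{-\eta(r-s)}\qquad(r\ge s\ge r_0).
\end{equation}
In particular, $v$ has no zero in $[r_0,\infty)$.

Any sequence in the set has a subsequence converging in $C^1_{loc}$ to a function $v\in H^1$ that solves the limiting initial value problem and satisfies \eqref{decay}. The masses converge by dominated convergence, so $v\ne0$ by \eqref{low} and \eqref{high}. The zeros of $v$ are simple and lie in $(0,r_0)$. Hence there are exactly $k$ of them.
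\end{proof}

\begin{proposition}\label{shoot}
Let $0<\la_1<\la_2$ and $a>0$. Suppose that $M\ge a$ on $\BR_k\cap\{\la=\la_1\}$ and $M\le a$ on $\BR_k\cap\{\la=\la_2\}$. Then \eqref{mass} has a radial solution with exactly $k$ nodes and $\la\in[\la_1,\la_2]$.
\end{proposition}

\begin{proof}
Let $U\subset(0,\infty)^2$ be the open set of $(\alpha,\la)$ for which $v$ has at least $k+1$ zeros. We first show that its boundary $\partial U$ in $(0,\infty)^2$ lies in $\BR_k$. Take a point of $\partial U$. The corresponding $v$ has $j\le k$ zeros.

\medskip
\noindent{\bf Step 1:} \emph{$v$ is a bound state.} Suppose $E(r_0)<0$ for some $r_0$. No zero can occur where $E<0$, so all nearby solutions have exactly $j$ zeros. This is impossible on $\partial U$.

Thus $E\ge0$ everywhere. Nonzero constant solutions have $E<0$, so $v$ is not constant and $E>0$. By Lemma \ref{inner}(1) and scaling, $E\to0$. At a critical point of $v$ we have $F(v)>0$, hence $vf(v)>0$, so $|v|$ has a strict local maximum there. It follows that $v$ is eventually monotone. Its limit is a common zero of $f$ and $F$, and is therefore $0$. As in \eqref{decay}, $v$ decays exponentially, and by \eqref{ivp} so does $v'$.

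\medskip
\noindent{\bf Step 2:} \emph{$j=k$.} Fix $\delta>0$ with $(2\delta)^{p-2}<\la/2$. For multipliers near $\la$, we have $F\le0$ when $|u|\le2\delta$, and $F\le-c_1<0$ when $\delta\le|u|\le2\delta$. Given $\eta\in(0,1)$, choose $r_0\ge1$ beyond the last zero of $v$ such that
$$|u(r_0)|<\delta,\qquad r_0^{2N-2}E(r_0)<\eta .$$
Every nearby solution satisfies these two inequalities and has $j$ zeros in $[0,r_0]$. For such a solution, let $s\in(r_0,\infty]$ be the first radius after $r_0$ at which $|u|=2\delta$. There is at most one zero in $[r_0,s)$, because two zeros would enclose a critical point with $F=E>0$.

Suppose $s<\infty$. Since $E\le1$ on $[r_0,\infty)$, $|v'|$ is bounded there independently of $\eta$. So $|u|$ stays in $[\delta,2\delta]$ on a subinterval of $[r_0,s]$ of length at least some $c_2>0$ independent of $\eta$. The identity
$$(r^{2N-2}E)'=(2N-2)r^{2N-3}F(v)$$
then gives $s^{2N-2}E(s)\le\eta-c_1c_2$. For $\eta<c_1c_2$ this is negative, and there is no zero after $s$.

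Nearby solutions thus have at most $j+1$ zeros. Some of them belong to $U$, so $j=k$.

\medskip
\noindent{\bf Step 3:} \emph{Fixing the mass.} Let $\mathcal R=[\alpha_1,\alpha_2]\times[\la_1,\la_2]$. For small $\alpha_1$ we have $E(0)<0$ on the side $\alpha=\alpha_1$, so this side misses $U$. For large $\alpha_2$ the side $\alpha=\alpha_2$ lies in $U$, by Lemma \ref{inner}(3) and scaling. By Lemma \ref{compact}, the sets
\begin{align*}
S_+&=\{z\in\mathcal R\cap\BR_k:M(z)\ge a\}\cup\big(\mathcal R\cap\{\la=\la_1\}\big),\\
S_-&=\{z\in\mathcal R\cap\BR_k:M(z)\le a\}\cup\big(\mathcal R\cap\{\la=\la_2\}\big)
\end{align*}
are closed. Define
$$\Phi(z)=\dist(z,\mathcal R\setminus U)-\dist(z,\mathcal R\cap\overline U),\qquad \Psi(z)=\dist(z,S_+)-\dist(z,S_-).$$
Then $\Phi\le0$ on $\alpha=\alpha_1$ and $\Phi\ge0$ on $\alpha=\alpha_2$. Likewise $\Psi\le0$ on $\la=\la_1$ and $\Psi\ge0$ on $\la=\la_2$. By the Poincar\'e--Miranda theorem, $\Phi$ and $\Psi$ have a common zero $z\in\mathcal R$.

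From $\Phi(z)=0$ we get $z\in\partial U\subset\BR_k$. So $z\in S_+\cup S_-$, and $\Psi(z)=0$ gives $z\in S_+\cap S_-$. By the hypothesis on the two sides, $M(z)=a$.
\end{proof}

\section{The limit $\la\to0^+$}\label{s4}

\subsection{Dimensions $N\le4$}

\begin{lemma}\label{lowdim}
Let $N\le4$. If $(\alpha_n,\la_n)\in\BR_k$ and $\la_n\to0^+$, then $M(u_n)\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $M(u_n)$ is bounded along a subsequence. By \eqref{NP} and the usual Gagliardo--Nirenberg inequality,
$$T(u_n)\le\frac\gamma pP(u_n)\le C\,u_n(0)^{p-2-4/N}M(u_n)^{2/N}T(u_n).$$
So $\alpha_n$ is bounded away from $0$. It is bounded above by Lemma \ref{inner}(3). A subsequence of $v_n$ converges in $C^1_{loc}$ to a nonzero solution of \eqref{ivp} with $\la=0$. The limit has at most $k$ zeros and belongs to $L^2$ by Fatou's lemma. This contradicts Lemma \ref{sign}(2), applied to $v$ or $-v$.
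\end{proof}

\subsection{Dimensions $N\ge5$}

Here the mass remains finite as $\la\to0^+$, and we determine its size.

\begin{proposition}\label{highdim}
Let $N\ge5$.
\begin{itemize}
\item[(1)] Every radial solution with $k$ nodes satisfies $M\le CK^\kappa$. If $\la\le1$, then $P\asymp K^N$.
\item[(2)] If $\la=0$, then $M\ge cK^\kappa$.
\item[(3)] For every $\la_2>0$, the set $\BR_k\cap\{0\le\la\le\la_2\}$ is compact and $M$ is continuous on it.
\end{itemize}
\end{proposition}

\begin{proof}
Since $p>2^*$, we can fix $\delta\in(0,1)$ with $p\delta^2\le\frac12$ and $\frac{N-2}2(1-\delta^2)>\frac Np$. Put $\la_0=\delta^{p-2}/p$ and $e=\delta^p/(2p)$. For $\la\ge\la_0$, part (1) follows from Lemma \ref{count}, \eqref{high} and $\kappa>N$. So let $0\le\la\le\la_0$. We note that
\begin{equation}\label{Fbig}
F(v)\ge\frac{|u|^p}{2p}\qquad\text{whenever }|u|^{p-2}\ge p\la .
\end{equation}

\medskip
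\noindent{\bf Step 1:} \emph{The radius carrying the energy.} Let $R=\min\{r\ge1:E(r)\le e\}$. By Lemma \ref{inner}(1), $R\le CK$. On $[R,\infty)$, \eqref{Fbig} gives $|u|\le\delta$. Hence $|u|\asymp|v|$ there, and $D\le-c|u|^p$ by the choice of $\delta$. Therefore
$$c\int_R^\infty|u|^p\rd\mu\le-\int_R^\infty D\rd\mu=H(R)\le CR^N .$$
Together with Lemma \ref{inner}(2), this gives $P\le CR^N$. Since $K^N\le CP$ by Lemma \ref{count}, we obtain
$$R\asymp K,\qquad P\asymp K^N .$$
Moreover $\int_0^\infty E\rd\mu\le CP$ by \eqref{NP}. As $E$ is positive and decreasing,
\begin{equation}\label{Edec}
E(r)\le C(R/r)^N .
\end{equation}

\medskip
\noindent{\bf Step 2:} \emph{A weighted Pohozaev function.} Put $b=\frac{2(N-1)}{p+2}$ and $\theta=pb$. Then
\begin{equation}\label{ineqs}
N<\theta<2N-2,\qquad (p-2)b>2,\qquad 2b<N,\qquad N\Big(1+\frac2p\Big)>\theta .
\end{equation}
The inequalities $\theta>N$ and $(p-2)b>2$ are each equivalent to $p>2^*$. The last inequality is equivalent to $(1+\frac2p)^2>\frac{2(N-1)}N$. It holds because $p<2\cdot2^*$ gives $1+\frac2p>\frac{3N-2}{2N}$, and $(3N-2)^2-8N(N-1)=(N-2)^2$.

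Define
$$J=r^\theta E+b\,r^{\theta-1}vv'-\frac{b(\theta-N)}2r^{\theta-2}v^2 .$$
Using $\frac\theta2+b=N-1$, we compute
\begin{equation}\label{J}
J'=b\,r^{\theta-1}\big(pF(v)-vf(v)\big)-b_1r^{\theta-3}v^2,\qquad b_1=\frac{b(\theta-N)(\theta-2)}2>0 .
\end{equation}

We have $J(\infty)=0$. For $\la>0$ this follows from exponential decay. For $\la=0$, the bound $v=O(r^{(1-N)/2})$ shows that $f(v)$ is $\mu$-integrable. Hence $v'=O(r^{1-N})$ and $v=O(r^{2-N})$, and we use $\theta<2N-2$.

On $[R,\infty)$,
$$pF-vf=(1-h)|u|^p-\la\big(\tfrac p2-h\big)u^2\le|u|^{p+2}-\la u^2\le CE^{1+2/p}-\frac\la2u^2 .$$
For the last step, use \eqref{Fbig} if $|u|^{p-2}\ge p\la$, and otherwise use $|u|^{p+2}\le p\delta^2\la u^2$. By \eqref{Edec} and \eqref{ineqs}, $\int_R^\infty r^{\theta-1}E^{1+2/p}\rd r\le CR^\theta$. Also $J(R)\le CR^\theta$. Integrating \eqref{J}, we find that $J\le CR^\theta$ on $[R,\infty)$, and that
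\begin{equation}\label{int}
\int_R^\infty(\la+r^{-2})\,r^{\theta-1}v^2\rd r\le CR^\theta .
\end{equation}
The bound on $J$ and Young's inequality give
\begin{equation}\label{point}
v'^2+|v|^p\le C(R/r)^\theta+C(\la+r^{-2})v^2\qquad(r\ge R).
\end{equation}

\medskip
\noindent{\bf Step 3:} \emph{The upper bound for the mass.} Define $\rho\ge R$ and $A$ by
$$A=(R/\rho)^b=\rho^{-2/(p-2)} .$$
Then $\rho=R^{(N-1)(p-2)/((N-2)p-2N)}$, and
$$R^\theta=A^2\rho^{\theta-2},\qquad R^{2b}\rho^{N-2b}=A^2\rho^N=R^\kappa .$$
By \eqref{point}, at each $r\ge R$ either $|v|\le C(R/r)^b$ or $(R/r)^{(p-2)b}\le C(\la+r^{-2})$. In both cases
$$v^2\le C(R/r)^{2b}+C(r/R)^{(p-2)b}(\la+r^{-2})v^2 .$$
Since $(p-2)b=\theta-2b$ and $N>2b$, \eqref{int} yields
\begin{equation}\label{mid}
\int_R^\rho v^2\rd\mu\le CR^{2b}\rho^{N-2b}=CR^\kappa .
\end{equation}

For $r\ge R$, \eqref{int}, \eqref{point} and $\theta>N$ give $\int_r^\infty v'^2\rd\mu\le CR^\theta r^{N-\theta}$. By the Cauchy--Schwarz inequality,
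\begin{equation}\label{tail0}
v(r)^2\le Cr^{2-N}\int_r^\infty v'^2\rd\mu\le CA^2(\rho/r)^{\theta-2}.
\end{equation}
Therefore
$$r^2\,\frac{f(v)}v\le r^2|u|^{p-2}\le C(\rho/r)^{\frac12(\theta-2)(p-2)-2},$$
and the exponent is positive because $\theta>N$ and $p>2^*$.

As $N\ge5$, we can fix $\nu<N-2$ with $2\nu>\max\{N,\theta-2\}$. For a suitable $C$ and $r\ge\rho_1:=C\rho$, we then have $f(v)/v\le\nu(N-2-\nu)r^{-2}$. The function $z=r^\nu v$ tends to $0$ at infinity and satisfies
$$(r^{N-1-2\nu}z')'=r^{N-1-2\nu}\Big(\frac{\nu(N-2-\nu)}{r^2}-\frac{f(v)}v\Big)z .$$
By the maximum principle,
\begin{equation}\label{tail}
|v(r)|\le|v(s)|(s/r)^\nu\qquad(r\ge s\ge\rho_1).
\end{equation}
With \eqref{tail0}, this gives $|v|\le CA(\rho/r)^\nu$ for $r\ge\rho$, and so $\int_\rho^\infty v^2\rd\mu\le CR^\kappa$. Adding \eqref{mid} and $\int_0^Ru^2\rd\mu\le CR^N$, we obtain (1).

\medskip
\noindent{\bf Step 4:} \emph{The lower bound at $\la=0$.} For bounded $R$, part (2) follows from \eqref{low}. For large $R$ we have $E(R)=e$, so $J(R)\ge(e-C/R)R^\theta\ge\frac e2R^\theta$. Now $pF-vf=(1-h)|u|^p\ge0$, and \eqref{J} gives
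\begin{equation}\label{lower}
\int_R^\infty r^{\theta-3}v^2\rd r\ge cR^\theta=cA^2\rho^{\theta-2}.
\end{equation}
On $[R,\rho]$, \eqref{point} and $b>\frac2{p-2}$ give
$$|v|\le C(R/r)^b+Cr^{-2/(p-2)}\le CA(\rho/r)^b .$$
On $[\rho,\infty)$ we have $|v|\le CA(\rho/r)^\nu$. Hence, for $0<\eta<1$, the part of the integral in \eqref{lower} outside $[\eta\rho,\rho/\eta]$ is at most
$$CA^2\rho^{\theta-2}\big(\eta^{\theta-2-2b}+\eta^{2\nu+2-\theta}\big).$$
Both exponents are positive. For a fixed small $\eta$, the interval $[R,\infty)\cap[\eta\rho,\rho/\eta]$ therefore carries half of the lower bound in \eqref{lower}. On that interval $r\asymp\rho$, so $M\ge cA^2\rho^N=cR^\kappa$. This proves (2).

\medskip
\noindent{\bf Step 5:} \emph{Compactness.} On $\BR_k\cap\{0\le\la\le\la_0\}$ the quantities $\alpha$, $\|v\|_{H^1}$ and $\rho_1$ are bounded in terms of $k$. Since $2\nu>N$, the proof of Lemma \ref{compact} applies with \eqref{tail} in place of \eqref{decay}. Together with that lemma, this proves (3).
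\end{proof}

Parts (2) and (3) imply, after decreasing $c$, that for $N\ge5$ and each $k$,
\begin{equation}\label{small}
M\ge cK^\kappa\ \text{ on }\BR_k\cap\{\la=\la_1\}\quad\text{for all sufficiently small }\la_1>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\sigma>0$. By \eqref{high}, $M\le a$ on $\BR_k\cap\{\la=\la_2\}$ for large $\la_2$. For small $\la_1$ we have $M\ge a$ on $\BR_k\cap\{\la=\la_1\}$. This follows from Lemma \ref{lowdim} if $N\le4$, and from \eqref{small} if $N\ge5$ and $a\le cK^\kappa$. Proposition \ref{shoot} gives the existence statements in (1) and (2). The nonexistence statement in (2) is Proposition \ref{highdim}(1).

If $K^N\ge Ca$ with $C$ large, then \eqref{low} forces $\la>1$. Part (3) now follows from \eqref{high} and \eqref{I}. In particular, for fixed $a$ there is a solution for every large $k$, and its energy tends to $+\infty$ with $k$.
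\end{proof}

\section{Ground states}\label{s5}

\subsection{The positive branch}

In this subsection $p=p_*$ is allowed. Let $\Lambda=(0,\infty)$ if $N\le4$, and $\Lambda=[0,\infty)$ if $N\ge5$. By Lemma \ref{sign}, Theorems A and B and Lemma \ref{A2}, the positive solutions of \eqref{eq} are exactly the translates of $u_\la$, $\la\in\Lambda$.

Thus $\BR_0\cap\{\la\in\Lambda\}$ is a graph over $\Lambda$. By Lemma \ref{compact} and Proposition \ref{highdim}(3), the maps $\la\mapsto u_\la\in C^1_{loc}$ and $\la\mapsto M(u_\la)$ are continuous on $\Lambda$. Put
$$d(\la)=I_\la(u_\la)>0,\qquad \NR_\la=\{w\in\HR\setminus\{0\}:T(w)+4V(w)+\la M(w)=P(w)\}.$$

\begin{lemma}\label{nehari}
Let $\la\in\Lambda$. Then $I_\la\ge d(\la)$ on $\NR_\la$. If $w$ is a solution with multiplier $\la$ and $I_\la(w)=d(\la)$, then $\pm w$ is a translate of $u_\la$.
\end{lemma}

\begin{proof}
Let $w\in\NR_\la$. Since $p>4$, the function $t\mapsto I_\la(tw)$ on $[0,\infty)$ has its maximum at $t=1$ and tends to $-\infty$. The path $t\mapsto G(tw)$ is continuous in $H^1$. For $\la>0$, Theorems A and B therefore give $I_\la(w)\ge d(\la)$.

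For $\la=0$, the same argument gives $\max_tI_{\la'}(tw)\ge d(\la')\ge I(u_{\la'})$ for every $\la'>0$. As $\la'\to0^+$, the left side tends to $I(w)$. By \eqref{I} and Fatou's lemma, $\liminf I(u_{\la'})\ge I(u_0)$. This proves the first statement.

If a solution $w$ changes sign, its positive and negative parts lie in $\NR_\la$, so $I_\la(w)\ge2d(\la)$. A solution of one sign has no zeros, by the strong maximum principle.
\end{proof}

\begin{lemma}\label{compare}
Let $\la\in\Lambda$, and let $w\in\HR\setminus\{0\}$ satisfy $Q(w)=0$. Then
$$d(\la)\le I(w)+\frac\la2M(w),$$
and equality implies $w\in\NR_\la$.
\end{lemma}

\begin{proof}
Let $s\star w=e^{Ns/2}w(e^s\cdot)$, which has the same mass as $w$. Write $T,V,M,P$ for the values at $w$. Then
$$e^{-(N+2)s}\frac{\mathrm d}{\mathrm ds}I(s\star w)=e^{-Ns}T+(N+2)V-\frac\gamma pe^{(\gamma-N-2)s}P$$
is strictly decreasing and vanishes at $s=0$. So $I(s\star w)<I(w)$ for $s\ne0$.

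The function $e^{2s}T+4e^{(N+2)s}V+\la M-e^{\gamma s}P$ is positive for very negative $s$ and negative for large $s$. When $\gamma=N+2$, the latter holds because $Q(w)=0$ gives $P>pV>4V$. Hence $s\star w\in\NR_\la$ for some $s$. Then $d(\la)\le I_\la(s\star w)\le I_\la(w)$, and the second inequality is strict unless $s=0$.
\end{proof}

\begin{proposition}\label{mono}
The function $\la\mapsto M(u_\la)$ is continuous and strictly decreasing on $\Lambda$, and tends to $a_0$ as $\la\to0^+$. Up to sign and translations, $u_\la$ is the only ground state of mass $M(u_\la)$.
\end{proposition}

\begin{proof}
The sets $\NR_\la$ are pairwise disjoint. So for $\la\ne\la'$ in $\Lambda$, Lemma \ref{compare} gives
$$I(u_\la)+\frac\la2M(u_\la)<I(u_{\la'})+\frac\la2M(u_{\la'}).$$
Exchanging $\la$ and $\la'$ and adding, we get $(\la-\la')\big(M(u_\la)-M(u_{\la'})\big)<0$. The limit at $0$ follows from Lemma \ref{lowdim} if $N\le4$, and from continuity if $N\ge5$.

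Let $w$ be any solution with $M(w)=M(u_\la)$. By \eqref{NP} and Lemma \ref{compare}, $I(w)\ge I(u_\la)$. If equality holds, then $w\in\NR_\la$, so the multiplier of $w$ is $\la$. Lemma \ref{nehari} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{high}, $M(u_\la)\to0$ as $\la\to\infty$. So $\la\mapsto M(u_\la)$ is a decreasing homeomorphism of $\Lambda$ onto $(0,\infty)$ if $N\le4$, and onto $(0,a_0]$ if $N\ge5$. The remaining statements are in Proposition \ref{mono}.
\end{proof}

\subsection{Masses beyond $a_0$}

Here $N\ge5$ and $p>p_*$. By Lemma \ref{compare}, every solution satisfies
\begin{equation}\label{gap}
I(u)\ge d(0)>0 .
\end{equation}
The next lemma shows that solutions of bounded energy may split into pieces, but cannot lose mass.

\begin{lemma}\label{split}
Let $u_n$ be solutions, not necessarily radial, with $I(u_n)$ bounded. Then $M(u_n)$ is bounded. If moreover $\inf_nM(u_n)>0$, there are finitely many solutions $u^1,\dots,u^m$ such that, along a subsequence,
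$$M(u_n)\to\sum_{j=1}^mM(u^j),\qquad \liminf_{n\to\infty}I(u_n)\ge\sum_{j=1}^mI(u^j).$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$. Since $\la_n\ge0$, Kato's inequality gives $-\Delta|v_n|\le f_0(|v_n|)$. Hence
\begin{equation}\label{green}
|u_n|\le|v_n|\le\Gamma*f_0(|v_n|).
\end{equation}
Put $s=\frac{2N}{N+4}>1$. The Hardy--Littlewood--Sobolev inequality states that $\|\Gamma*\phi\|_2\le C\|\phi\|_s$. We have $f_0(t)\le C\min\{t^{p-1},t^{p/2-1}\}$ for $t\ge0$, and $s(\frac p2-1)<2^*<s(p-1)$. So there is $q_0\in(2,2^*)$ such that
\begin{equation}\label{f0}
f_0(t)^s\le C\min\{t^{q_0},t^{2^*}\}.
\end{equation}
By \eqref{I}, $\|\nabla v_n\|_2$ is bounded. Then \eqref{green}, \eqref{f0} and Sobolev's inequality show that $v_n$ is bounded in $H^1$. In particular $M(u_n)$ is bounded.

Now assume $\inf_nM(u_n)>0$. Then $\la_n\le P(u_n)/M(u_n)$ is bounded, and we may assume $\la_n\to\la$. We use the profile decomposition of bounded sequences in $H^1$ (see \cite{HK}). Along a subsequence there are points $y_n^j$ and functions $v^j\in H^1$ such that $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, $v_n(\cdot+y_n^j)\rightharpoonup v^j$, and
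\begin{equation}\label{prof}
\lim_{l\to\infty}\limsup_{n\to\infty}\Big\|v_n-\sum_{j\le l}v^j(\cdot-y_n^j)\Big\|_{q_0}=0 .
\end{equation}
Since $f$ is subcritical, each nonzero $v^j$ gives a solution $u^j$ with multiplier $\la$. The functionals $T(u)$ and $V(u)=\frac14\|\nabla u^2\|_2^2$ are lower semicontinuous on large disjoint balls about the points $y_n^j$. So \eqref{I} gives $\sum_jI(u^j)\le\liminf I(u_n)$. By \eqref{gap}, only finitely many profiles are nonzero. We label them $1,\dots,m$.

Let $\Omega_n(R)=\bigcup_{j\le m}B_R(y_n^j)$, and split $f_0(|v_n|)$ in \eqref{green} into its parts outside and inside $\Omega_n(R)$. By \eqref{f0} and \eqref{prof}, the potential of the outer part is small in $L^2$ when $R$ and then $n$ are large. The inner part has $L^1$ norm at most some $C_R$. Hence its potential has $L^2$ norm at most $C_R\|\Gamma\|_{L^2(|x|>R')}$ outside $\Omega_n(R+R')$. This tends to $0$ as $R'\to\infty$, because $N\ge5$. Thus
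$$\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\RN\setminus\Omega_n(R)}u_n^2=0 .$$
Strong local convergence in $L^2$ now gives $M(u_n)\to\sum_jM(u^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Radial solutions of mass $a$ exist by Theorem \ref{thm2}. Along a minimizing sequence of them, $P$ is bounded by \eqref{I}, so $\la\le P/a$ is bounded. By \eqref{low} and \eqref{high}, the number of nodes is bounded too. Proposition \ref{highdim}(3) gives a subsequence converging, up to sign, in some $\BR_k$ to a solution of mass $a$. It is a minimizer by \eqref{I} and Fatou's lemma.

Every radial solution of mass $a$ has $K\ge ca^{1/\kappa}$ and $I\ge cK^N$. This follows from Proposition \ref{highdim}(1), \eqref{high} and $\sigma<1$. Conversely, for large $a$, Theorem \ref{thm2}(2) provides a solution with $K\le Ca^{1/\kappa}$. Since $\kappa>N$, \eqref{high} forces $\la<1$ for this solution. Its energy is therefore at most $CK^N\le Ca^{N/\kappa}$. These bounds give both asymptotic statements.

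(2) For $L\ge d(0)$, put
$$\Theta(L)=\sup\Big\{\frac{M(u)}{I(u)}:u\text{ is a solution and }I(u)\le L\Big\}.$$
This is finite by \eqref{gap} and Lemma \ref{split}. By part (1) and $\kappa>N$, we have $\Theta(L)\to\infty$ as $L\to\infty$.

Take a maximizing sequence for $\Theta(L)$ whose energies converge. By \eqref{gap}, its masses are bounded away from $0$. Lemma \ref{split} gives solutions $u^j$ with
$$\sum_jI(u^j)\le L,\qquad \sum_jM(u^j)\ge\Theta(L)\sum_jI(u^j).$$
So one of them, say $w$, attains $\Theta(L)$. A solution with the same mass as $w$ and smaller energy would be admissible and would have a larger quotient. Hence $w$ is a ground state. Its mass satisfies $M(w)=\Theta(L)I(w)\ge\Theta(L)d(0)$, which tends to infinity with $L$. When $M(w)>a_0$, Theorem \ref{thm1} shows that $w$ changes sign.
\end{proof}

\section{The mass critical case $p=4+\frac4N$}\label{s6}

Now $\sigma=0$ and $\gamma=N+2$, so that $Q=T-(N+2)(P/p_*-V)$.

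\begin{proof}[Proof of Theorem \ref{thm4}]
(1) Every solution has $Q=0$, and hence $P>p_*V$. By \eqref{GN}, its mass exceeds $a_*$. In view of Proposition \ref{mono}, it remains to show that $M(u_\la)\to a_*$ as $\la\to\infty$.

Let $a>a_*$. The quotient $P/(M^{2/N}V)$ is unchanged when a function is multiplied by a nonzero constant. So the optimality of $a_*$ gives $w\in\HR$ with $M(w)=a$ and $P(w)>p_*V(w)$. Replacing $w$ by a suitable $s\star w$, we may assume $Q(w)=0$. By \eqref{I} and Lemma \ref{compare},
$$\frac\la2M(u_\la)\le d(\la)\le I(w)+\frac\la2a .$$
Thus $\lim_{\la\to\infty}M(u_\la)\le a$. Since $a>a_*$ was arbitrary, (1) follows.

(2), (3) By \eqref{low} and \eqref{high}, every radial solution with $k$ nodes has $M\ge cK^N$. With Proposition \ref{highdim}(1), this gives the nonexistence statements.

If $a\ge CK^N$, then \eqref{high} gives $M\le a$ on $\BR_k\cap\{\la=1\}$. For small $\la_1$ we have $M\ge a$ on $\BR_k\cap\{\la=\la_1\}$. This follows from Lemma \ref{lowdim} if $N\le4$, and from \eqref{small} if $N\ge5$ and $a\le cK^\kappa$. Proposition \ref{shoot} gives the solution. The final assertion follows because $a^{1/\kappa}=o(a^{1/N})$.
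\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{A1}
A function $u\in\HR$ solves \eqref{eq} if and only if $v=G(u)\in H^1(\RN)$ solves \eqref{dual} with $(\e,\om)=(1,\la)$. In that case $v$ is bounded, of class $C^2$, and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
Let $u\in\HR$ be a solution. Then $u^2\in L^1$ and $\nabla u^2\in L^2$, so $u^2\in L^2$ and $v\in H^1$. Given $\psi\in C_0^\infty(\RN)$, put $\phi=\psi/g(u)$. Both $\phi$ and $u\phi$ belong to $H^1\cap L^\infty$. Let $\phi_\delta=\eta_\delta*\phi$ be a standard mollification. Then
$$u\nabla\phi_\delta(x)=\nabla\big(\eta_\delta*(u\phi)\big)(x)+\int_\RN\nabla\eta_\delta(x-y)\,\phi(y)\big(u(x)-u(y)\big)\rd y .$$
The last term has $L^2$ norm at most $C\|\phi\|_\infty\|\nabla u\|_2$. Hence $u\nabla\phi_\delta\rightharpoonup u\nabla\phi$ in $L^2$. Since $u\nabla u\in L^2$ and $u|\nabla u|^2\in L^1$, we may test \eqref{eq} with $\phi_\delta$ and pass to the limit. The result is $\int\nabla v\cdot\nabla\psi=\int f(v)\psi$.

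We have $|f(v)|\le C_\la(|v|+|v|^{p/2-1})$ with $p/2<2^*$. So standard elliptic regularity gives the stated properties for any solution $v\in H^1$ of \eqref{dual}. For such a $v$, direct computation shows that $u=G^{-1}(v)\in\HR$ solves \eqref{eq}.
\end{proof}

\begin{lemma}\label{A2}
Let $N\ge5$. A positive solution of \eqref{eq} with $\la=0$ is radially decreasing about some point.
\end{lemma}

\begin{proof}
We use moving planes in integral form, as in \cite{Te}. Let $\Sigma_t=\{x_1>t\}$, $v_t(x)=v(2t-x_1,x')$, and $z_t=(v-v_t)_+$ on $\Sigma_t$. Since $0\le f_0'(s)\le Cs^{p-2}$ for $s\ge0$,
$$\|\nabla z_t\|_2^2\le C\int_{\Sigma_t}v^{p-2}z_t^2\le C\|v^{p-2}\|_{L^{N/2}(\{z_t>0\})}\|\nabla z_t\|_2^2 .$$
As $v^{p-2}\in L^{N/2}$, it follows that $z_t=0$ for large $t$. Let $t_0$ be the least number such that $z_t=0$ for all $t\ge t_0$. It is finite because $v$ is positive and vanishes at infinity.

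If $v\not\equiv v_{t_0}$, the strong maximum principle gives $v<v_{t_0}$ in $\Sigma_{t_0}$. Then the indicator of $\{z_t>0\}$ tends to $0$ almost everywhere as $t\uparrow t_0$. The inequality above gives $z_t=0$ for $t$ slightly below $t_0$, a contradiction.

So $v$ has a hyperplane of symmetry in every direction. All these hyperplanes contain the circumcenter of the compact set where $v$ is maximal, and $v$ is radial about that point. It is decreasing because it is superharmonic.
\end{proof}

\end{document}
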